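\documentclass[oneside,a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\title[Rank three and Pythagorean triples]{A family of elliptic curves of rank three associated to Pythagorean triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the curve $y^2=x(x-a^2)(x-b^2)$ has rank at least $3$ over $\QQ$ for infinitely many primitive Pythagorean triples $(a,b,c)$. The previous bound, due to Naskr\k{e}cki, was $2$. Our triples form a family with one rational parameter. Its generic fiber has rank exactly $3$ over $\QQ(t)$, and we find generators. For the related curves $y^2=x(x+2a^2)(x-b^2)$ with $-2a^2+b^2=-2c^2$, where rank $3$ was known, we obtain rank at least $4$ over $\QQ(t)$ and infinitely many curves of rank at least $5$ over $\QQ$.
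\end{abstract}

\maketitle

\section{Introduction}

Let $a,b,c$ be nonzero integers with
\[a^2+b^2=c^2.\]
This paper concerns the Mordell-Weil rank of the elliptic curves
\begin{equation}\label{eq:family}
E_{(a,b,c)}:\quad y^2=x(x-a^2)(x-b^2).
\end{equation}
Izadi, Nabardi and Khoshnam \cite{INK} proved that the rank over $\QQ$ is always positive. Naskr\k{e}cki \cite{N1} showed that the generic rank of \eqref{eq:family} is $1$, and found a subfamily of generic rank $2$. Single curves of rank up to $6$ occur in \eqref{eq:family}, but we know of no infinite subfamily in the literature with rank above $2$. The higher ranks in \cite{IB} and \cite{IN} are for different curves attached to Pythagorean triples, of the form $y^2=x^3-A^2x+B^2$.

To state our results we put
\begin{equation}\label{eq:PQR}
P=2pq,\qquad Q=p^2+5q^2,\qquad R=p^2-5q^2,
\end{equation}
and
\begin{equation}\label{eq:abc}
a=Q^2-P^2,\qquad b=2PQ,\qquad c=Q^2+P^2.
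\end{equation}
Up to scaling and the sign of $a$, these are the triples of \cite[Theorem 1.1]{N1}. We restrict $(p,q)$ to the conic
\begin{equation}\label{eq:conic}
C:\quad 2p^2+7q^2=r^2.
\end{equation}
It is isomorphic to $\PP^1$ over $\QQ$, with parametrization
\begin{equation}\label{eq:param}
p=m^2+6mn+2n^2,\qquad q=m^2-2n^2,\qquad r=3m^2+4mn+6n^2.
\end{equation}

\begin{theorem}\label{thm:main}
For all but finitely many $(p:q:r)\in C(\QQ)$, the Pythagorean triple \eqref{eq:abc} gives a curve $E_{(a,b,c)}$ of rank at least three over $\QQ$. Three independent points are
\begin{align*}
Q_1&=\bigl((c-a)(c-b),\ (a+b)(c-a)(c-b)\bigr),\\
Q_2&=\bigl(aQ^2,\ aPQ^2R\bigr),\\
Q_3&=\bigl(ap^2(q+r)^2,\ 2ap^2(p^2+3q^2)(p^2(q+r)^2-a)\bigr).
\end{align*}
The number of primitive Pythagorean triples with $0<c\le X$ and $\rank E_{(a,b,c)}(\QQ)\ge3$ is $\gg X^{1/4}$ for large $X$. The ratios $a/b$ of the triples with rank at least three are dense in $\mathbb{R}$.
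\end{theorem}

The points $Q_1$ and $Q_2$ come from \cite{N1}. The conic $C$ and the point $Q_3$ are new. For the generic member of this family we determine the whole Mordell-Weil group.

\begin{theorem}\label{thm:generic}
Let $K=\QQ(C)=\QQ(m/n)$, and let $E$ be the curve over $K$ given by \eqref{eq:family}--\eqref{eq:conic}. Then
\[E(K)\cong\ZZ^3\oplus\ZZ/2\ZZ\oplus\ZZ/2\ZZ.\]
This group is generated by $Q_1,Q_2,Q_3$ and the torsion points $T_1=(0,0)$, $T_2=(a^2,0)$.
\end{theorem}

The last remark of \cite{N1} asks about the ranks obtained when the Pythagorean equation is replaced by another diagonal conic. In \cite[Corollary 3.3]{N2} Naskr\k{e}cki reached rank $3$ in this way, with the curves
\begin{equation}\label{eq:variant}
y^2=x(x+2A^2)(x-B^2),\qquad -2A^2+B^2=-2G^2.
\end{equation}
We raise that bound by two.

\begin{theorem}\label{thm:variant}
\leavevmode
\begin{enumerate}
\item The conic $2p^2-14q^2=r^2$ is rational over $\QQ$. Over its function field, the curve \eqref{eq:variant} with
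\[A=p^4-12p^2q^2+100q^4,\quad B=8pq(p^2-10q^2),\quad G=p^4-28p^2q^2+100q^4\]
has rank at least four.
\item There are infinitely many $t\in\QQ$ such that $t^2+2$ and $8t^2+2$ are both squares. For all but finitely many of them, the curve \eqref{eq:variant} with
\[(A,B,G)=(2t^2+1,\ 4t,\ 2t^2-1)\]
has rank at least five over $\QQ$. These curves have infinitely many distinct $j$-invariants.
\end{enumerate}
\end{theorem}

Raising the rank by quadratic base changes, and separating the new sections by the Galois action, is a standard method. See Elkies \cite{Elkies} and Dujella and Peral \cite{DP} for recent applications. Two quadratic base changes of a line usually produce a curve of genus one. In Theorem \ref{thm:main} the second base change is made over the first, and the base stays rational. In Theorem \ref{thm:variant}(2) the base has genus one, but two square conditions yield three new sections.

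The upper bound in Theorem \ref{thm:generic} comes from a descent by a $2$-isogeny over $K$. It uses the residue fields of the places of bad reduction, and it replaces the point counts over finite fields used in \cite{N1}. None of our proofs needs a computer. We do not obtain infinitely many curves of rank four over $\QQ$ in the family \eqref{eq:family}; Remark \ref{rem:four} shows where our construction stops.

\section{Notation and preliminaries}

The forms $a,b,c$ have degree $4$ in $p,q$, so \eqref{eq:family} is homogeneous if $x$ and $y$ have weights $8$ and $12$. We regard it as an equation over $K$ by setting $q=1$ or $p=1$. At a given place of $K$ we choose a coordinate that does not vanish there. The class in $K^*/K^{*2}$ of a form of even degree does not depend on this choice. We write $\sigma$ for the automorphism $r\mapsto-r$ of $K$ over $K_0=\QQ(p/q)$, and we put
\[a_1=Q-P,\qquad a_2=Q+P,\qquad u=a+b,\qquad v=a-b.\]
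Note that $a=a_1a_2=p^4+6p^2q^2+25q^4$ and $R^2=Q^2-5P^2$.

We use the following known results.

\begin{theorem}[{\cite[Theorem III.11.4]{Sil2}}]\label{thm:spec}
Let $Y$ be a smooth projective curve over $\QQ$, and let $W$ be an elliptic curve over $\QQ(Y)$ with nonconstant $j$-invariant. The specialization map $W(\QQ(Y))\to W_y(\QQ)$ is injective for all but finitely many $y\in Y(\QQ)$.
\end{theorem}

The curve $E$ is $2$-isogenous to
\[E':\quad y^2=x\bigl(x^2+2c^2x+(a^2-b^2)^2\bigr)=x(x+u^2)(x+v^2).\]
The groups $E(K)$ and $E'(K)$ are finitely generated. Let $\delta:E(K)\to K^*/K^{*2}$ and $\delta':E'(K)\to K^*/K^{*2}$ be the descent homomorphisms. They send $(x,y)$ to $x$ if $x\ne0$, and on our curves they send $O$ and $(0,0)$ to $1$. Classes in the image of $\delta$ have even order at every place where $ab\neq0$. Classes in the image of $\delta'$ have even order wherever $uv\ne0$. Moreover
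\begin{equation}\label{eq:rankformula}
2^{\,2+\rank E(K)}=|\delta(E(K))|\cdot|\delta'(E'(K))|,
\end{equation}
cf.\ \cite[\S X.4]{Sil1} and \cite[\S III.6]{ST}. We also use the injective homomorphism of the full $2$-descent \cite[\S X.1]{Sil1},
\[\psi:E(K)/2E(K)\hookrightarrow(K^*/K^{*2})^2,\qquad (x,y)\mapsto(x,\,x-b^2),\]
for which $\psi(T_1)=(1,-1)$ and $\psi(T_2)=(1,uv)$.

\begin{theorem}[{\cite[Theorem 8.6]{Shioda}, \cite[\S5]{Sil3}}]\label{thm:height}
Consider an elliptic surface over $\PP^1$ in characteristic zero, with Euler number $12\chi>0$ and with singular fibers of types $I_2$ and $I_4$ only. The height pairing takes values in $\frac14\ZZ$, and a nonzero section $S$ has height
\[\langle S,S\rangle=2\chi+2(S\cdot O)-\sum_w c_w(S).\]
In a minimal equation $y^2=f(x)$ at $w$, the term $c_w(S)$ is zero unless $S$ passes through the node. In that case it is $\frac12$ for type $I_2$. For type $I_4$ it is $\frac34$ if $\ord_w y=1$, and $1$ otherwise.
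\end{theorem}

On such a surface every torsion section $S$ is killed by $4$. Indeed, $4S$ meets every identity component, so it has positive height unless it is zero.

We need two elementary lemmas.

\begin{lemma}\label{lem:order}
Let $y^2=f(x)$, with $f$ a monic cubic, be an elliptic curve over the function field of a curve in characteristic zero. Let $S=(x,y)$ be a point with $y\ne0$. If $y$ vanishes at a place where the equation has good reduction, then $S$ has infinite order.
\end{lemma}
\begin{proof}
The point $2S$ is nonzero and reduces to zero. Reduction at a good place is injective on torsion \cite[Proposition VII.3.1]{Sil1}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $w$ be a place of $K$, and let $e_1,e_2$ be units at $w$ with the same residue. If $y^2=x(x-e_1)(x-e_2)$ and $x\neq0$, then the class of $x$ in $K_w^*/K_w^{*2}$ is $1$ or $e_1$.
\end{lemma}
\begin{proof}
If $x$ reduces to $e_1$, then $x/e_1$ is a square by Hensel's lemma. Otherwise $(x-e_1)/(x-e_2)$ reduces to $1$, so it is a square, and hence so is $x$.
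\end{proof}

\section{The elliptic surface and its sections}

Let $\mathcal{E}\to C$ be the elliptic surface with generic fiber $E$.

\begin{lemma}\label{lem:points}
The points $Q_1,Q_2,Q_3$ lie in $E(K)$. Writing $x_3$ for the first coordinate of $Q_3$, we have
\begin{equation}\label{eq:trace}
Q_3+\sigma Q_3=T_2,\qquad (x_3-a^2)(\sigma x_3-a^2)=a^2uv.
\end{equation}
\end{lemma}
\begin{proof}
For the first two points the factors of the cubic are as follows.
\begin{equation}\label{eq:factors}
\begin{array}{c|ccc}
 & x & x-a^2 & x-b^2\\ \hline
Q_1 & 2P^2a_1^2 & -a_1^2u & -2P^2u\\
Q_2 & aQ^2 & aP^2 & Q^2R^2
\end{array}
\end{equation}
Put $h=2p^2(p^2+3q^2)=p^2(r^2-q^2)$. The line $y=h(x-a^2)$ meets $E$ at $T_2$ and at the two points with
\begin{equation}\label{eq:quadratic}
x^2-(b^2+h^2)x+a^2h^2=0.
\end{equation}
Now
\begin{align*}
b^2+h^2&=4p^2(p^6+10p^4q^2+49p^2q^4+100q^6)\\
&=4ap^2(p^2+4q^2)=2ap^2(r^2+q^2).
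\end{align*}
Hence the roots of \eqref{eq:quadratic} are $ap^2(q\pm r)^2$, and the two points are $Q_3$ and $\sigma Q_3$. This gives the first identity in \eqref{eq:trace}. The second follows by evaluating the left side of \eqref{eq:quadratic} at $x=a^2$.
\end{proof}

\begin{lemma}\label{lem:fibers}
The singular fibers of $\mathcal{E}$, and the residue fields of the places below them, are given in Table \ref{tab:fibers}, where $L=\QQ\bigl(\sqrt{2\sqrt2-2}\,\bigr)$. In particular $\chi=8$.
\end{lemma}

\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccccc}
Factor & Places of $K$ & Residue field & Geometric points & Fiber\\ \hline
$q$ & $1$ & $\QQ(\sqrt2)$ & $2$ & $I_4$\\
$p$ & $1$ & $\QQ(\sqrt7)$ & $2$ & $I_4$\\
$Q$ & $1$ & $\QQ(\sqrt{-5},\sqrt{-3})$ & $4$ & $I_4$\\
each of $a_1,a_2$ & $1$ & $\QQ(i,\sqrt{1+8i})$ & $4$ & $I_4$\\
each of $u,v$ & $2$ & $L$ & $8$ & $I_2$
\end{tabular}
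\medskip
\caption{Singular fibers of $\mathcal{E}$}\label{tab:fibers}
\end{table}

\begin{proof}
The discriminant of \eqref{eq:family} is $16a^4b^4u^2v^2$. Its zeros lie over the values $0,\infty,\pm1,\pm1\pm\sqrt2$ of $t=Q/P$. The map $t:C\to\PP^1$ has degree $4$. It ramifies only where $R=0$ or $r=0$, that is, over $t^2=5$ and $t^2=-9/56$. So $abuv$ has simple zeros on $C$. At each of them exactly two roots of the cubic meet. Thus the equation is minimal, the fiber types are as stated, and $12\chi=16\cdot4+16\cdot2$.

The first three residue fields are read off from \eqref{eq:conic}. At a zero of $a$ we have $p/q=\pm1\pm2i$ and $(r/q)^2=1\pm8i$. This number has norm $65$, so it is not a square in $\QQ(i)$.

At a zero of $uv$ we have $\QQ(t)=\QQ(\sqrt2)$, and $s=p/q$ satisfies
\begin{equation}\label{eq:s}
s^2-2ts+5=0.
\end{equation}
Here $t^2-5=-2\pm2\sqrt2$ has norm $-4$, so it is not a square in $\QQ(\sqrt2)$. Therefore each of $u,v$ defines one place of $K_0$, with residue field $L$. These two places are unramified in $K$. By \eqref{eq:trace} a norm from $K$ has order $1$ at both, so both split.
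\end{proof}

\begin{lemma}\label{lem:heights}
The Gram matrix of $Q_1,Q_2,Q_3$ for the height pairing is diagonal, with entries $4,6,4$. In particular these points are independent.
\end{lemma}
\begin{proof}
The coordinates of each point are forms of degrees $8$ and $12$, so none of the sections meets $O$. The node of a singular fiber is $(0,0)$ if $ab=0$, and $(a^2,0)$ if $uv=0$. We apply Theorem \ref{thm:height}.

By \eqref{eq:factors}, $Q_1$ passes through the node at the $8$ zeros of $Pa_1$, with $\ord y=2$, and at the $8$ zeros of $u$. Its height is $16-8-4=4$.

The section $Q_2$ passes through the node at the $8$ zeros of $a$, with $\ord y=1$, and at the $4$ zeros of $Q$, with $\ord y=2$. Its height is $16-6-4=6$.

The form $r^2-q^2=2(p^2+3q^2)$ has no zero in common with $ab$. So among the fibers of type $I_4$, the section $Q_3$ passes through the node at the $8$ zeros of $a$, with $\ord y=1$, and at the $2$ zeros of $p$, with $\ord y=2$. By \eqref{eq:trace} it does so at exactly $8$ of the $16$ zeros of $uv$. Its height is $16-6-2-4=4$.

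The automorphism $\sigma$ preserves the pairing, fixes $Q_1$ and $Q_2$, and negates $Q_3$ modulo torsion. Thus $Q_3$ is orthogonal to $Q_1$ and $Q_2$. Finally, dividing $x$ by $P^4$ and $y$ by $P^6$ gives a model of $E$ over $\QQ(t)$, where $t=Q/P$. On it $Q_1$ is defined over $\QQ(t)$, while $Q_2$ is negated by the nontrivial automorphism of $K_0=\QQ(t,R/P)$ over $\QQ(t)$. Hence $\langle Q_1,Q_2\rangle=0$.
\end{proof}

\section{Twisted elliptic curves}

Put
\[F(x)=x\bigl(x-(z-1)^2\bigr)(x-4z).\]
The curve $W:y^2=F(x)$ over $\QQ(z)$ is the curve $E_1$ of \cite{N1}. It has good reduction away from $z=0,1,\infty,3\pm2\sqrt2$, and the substitution $z=t^2$ turns it into the family \eqref{eq:family}. Table \ref{tab:twists} lists five values $\xi_j$ of $x$ with the corresponding factors of $F$. The first two rows give the known points $(-b^2,\sqrt{-2}\,b^2c)$ and $(c^2,abc)$ of \cite{N1} and \cite{INK}.

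\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cccccc}
$j$ & $\xi_j$ & $\xi_j-(z-1)^2$ & $\xi_j-4z$ & $F(\xi_j)$ mod squares & $z_j$\\ \hline
1 & $-4z$ & $-(z+1)^2$ & $-8z$ & $-2$ & $-1$\\
2 & $(z+1)^2$ & $4z$ & $(z-1)^2$ & $z$ & $-1$\\
3 & $\frac{z(z-3)^2}{z-4}$ & $\frac{4}{z-4}$ & $\frac{z(z-5)^2}{z-4}$ & $z-4$ & $3$\\
4 & $4z(1-2z)$ & $-(3z-1)^2$ & $-8z^2$ & $2z(1-2z)$ & $\frac12$\\
5 & $z^2$ & $2z-1$ & $z(z-4)$ & $z(2z-1)(z-4)$ & $\frac12$
\end{tabular}
\medskip
\caption{Points on quadratic twists of $W$}\label{tab:twists}
\end{table}

\begin{lemma}\label{lem:five}
The five points $S_j=(\xi_j,\sqrt{F(\xi_j)})$ of $W$ are independent.
\end{lemma}
\begin{proof}
The function $F(\xi_j)$ vanishes at the good place $z=z_j$, so $S_j$ has infinite order by Lemma \ref{lem:order}. All five points are defined over $M=\overline{\QQ}(\sqrt z,\sqrt{z-4},\sqrt{2z-1})$. The group $\mathrm{Gal}(M/\overline{\QQ}(z))$ acts on $S_j$ through the quadratic character attached to $F(\xi_j)$. By the table these characters are pairwise distinct. So the $S_j$ are nonzero vectors in distinct eigenspaces of $W(M)\otimes\QQ$.
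\end{proof}

\begin{lemma}\label{lem:genusone}
The smooth projective curve $Y$ defined by
\[w_1^2=t^2+2,\qquad w_2^2=8t^2+2\]
has infinitely many rational points.
\end{lemma}
\begin{proof}
The curve is a biquadratic cover of the $t$-line with four branch points, so it has genus one. It contains the point $(t,w_1,w_2)=(\frac12,\frac32,2)$. The map $(t,w_1,w_2)\mapsto(8t^2,8tw_1w_2)$ shows that $Y$ is isogenous over $\QQ$ to
\[y^2=x(x+2)(x+16).\]
On this curve, the double of the point $(2,12)$ has first coordinate $49/36$. By the Nagell-Lutz theorem it has infinite order.
\end{proof}

\section{Computing the rank by descent}

Since $C\cong\PP^1$, a class in $K^*/K^{*2}$ with even order at every place is represented by a rational number. We use this in both lemmas below.

\begin{lemma}\label{lem:delta}
We have $|\delta(E(K))|\le4$.
\end{lemma}
\begin{proof}
Let $(x,y)\in E(K)$ with $y\neq0$, and suppose that $\ord_wx$ is odd. Then $w$ is a zero of $ab$, and $\ord_wx>0$. If $\ord_wx\ge3$, then $\ord_w y^2=\ord_wx+2$ is odd, which is absurd. So $\ord_wx=1$, and
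\[(y/x)^2=x-c^2+a^2b^2/x\]
reduces to $-c^2\ne0$ at $w$. Hence $-1$ is a square in the residue field. By Table \ref{tab:fibers}, $w$ is the place defined by $a_1$ or by $a_2$. The points of order two have trivial image under $\delta$. Thus every class in $\delta(E(K))$ has the form $\kappa a_1^ka_2^l$ with $\kappa\in\QQ^*$ and $k,l\in\{0,1\}$.

Since $\delta(Q_2)=a_1a_2$, it suffices to show that at most two classes have $l=0$. Apply Lemma \ref{lem:local} at a zero of $u$, with $e_1=a^2$ and $e_2=b^2$. It shows that the residue of $\kappa a_1^k$ is a square in $L$. With $q=1$ we have $a_1=2s(t-1)$. By \eqref{eq:s}, the norm of $\kappa a_1$ from $L$ to $\QQ(\sqrt2)$ is $5$ times a square, which is not a square. Therefore $k=0$, and one of $\kappa$ and $\kappa(t^2-5)$ is a square in $\QQ(\sqrt2)$. The second has negative norm. Hence $\kappa\in\{1,2\}$ modulo squares.
\end{proof}

\begin{lemma}\label{lem:deltaprime}
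We have $|\delta'(E'(K))|\le8$.
\end{lemma}
\begin{proof}
At a zero of $ab$ we apply Lemma \ref{lem:local} with $e_1=-u^2$ and $e_2=-v^2$. It shows that
\begin{equation}\label{eq:pm}
\text{every class in $\delta'(E'(K))$ is locally $1$ or $-1$ at each zero of $ab$.}
\end{equation}
Let $\nu:\delta'(E'(K))\to\mathbb{F}_2^4$ record the parity of the order at the two places over $u$ and the two places over $v$, in this order.

A class in the kernel of $\nu$ is a constant $\kappa$. By \eqref{eq:pm} at $q=0$ we have $\kappa\in\{\pm1,\pm2\}$ modulo squares. At $p=0$ we get $\kappa\in\{\pm1,\pm7\}$. So the kernel has order at most $2$.

We claim that neither $(1,1,0,0)$ nor $(0,0,1,1)$ lies in the image of $\nu$. A class with such an image is $\kappa u$ or $\kappa v$ for a constant $\kappa$. Both $u$ and $v$ reduce to $p^4$ at $q=0$ and to $25q^4$ at $p=0$, so again $\kappa=\pm1$. At $a_1=0$ we have $u=-v=2P^2$. By \eqref{eq:pm}, the number $2$ is then a square in $\QQ(i,\sqrt{1+8i})$. This is false, because neither $2$ nor $2(1+8i)$ is a square in $\QQ(i)$. The claim follows.

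The image of $\nu$ is stable under $\sigma$, which swaps the first two coordinates and also the last two. If a vector $\epsilon$ in the image had odd weight, then $\epsilon+\sigma\epsilon$ would be one of the two excluded vectors. So the image is a proper subspace of the three-dimensional space of vectors of even weight, and it has order at most $4$.
\end{proof}

\begin{corollary}\label{cor:rank}
The rank of $E(K)$ is $3$.
\end{corollary}
\begin{proof}
Formula \eqref{eq:rankformula} with Lemmas \ref{lem:delta} and \ref{lem:deltaprime} gives $\rank E(K)\le3$. Lemma \ref{lem:heights} gives the reverse inequality.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $H$ be the subgroup generated by $Q_1,Q_2,Q_3,T_1,T_2$. By Lemma \ref{lem:heights} it is isomorphic to $\ZZ^3\oplus(\ZZ/2\ZZ)^2$, and by Corollary \ref{cor:rank} it has finite index in $E(K)$.

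The pairing $4\langle\cdot,\cdot\rangle$ is integral on $E(K)/E(K)_{\rm tors}$. Its discriminant on the image of $H$ is $16\cdot24\cdot16=2^{11}\cdot3$. The square of the index of this image divides $2^{11}\cdot3$, and $E(K)_{\rm tors}$ is killed by $4$. Hence $[E(K):H]$ is a power of $2$.

By \eqref{eq:factors} we have
\[\psi(Q_1)=(2,-2u),\quad\psi(Q_2)=(a,1),\quad\psi(T_1)=(1,-1),\quad\psi(T_2)=(1,uv).\]
These four classes are independent and fixed by $\sigma$. The class $\psi(Q_3)$ is not fixed by $\sigma$, because $\psi(Q_3)\psi(\sigma Q_3)=\psi(T_2)$ by \eqref{eq:trace}. So $H$ spans a subspace of dimension $5$ in $E(K)/2E(K)$. By Corollary \ref{cor:rank} this is the whole space. Thus $[E(K):H]$ is also odd, and $H=E(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion follows from Lemma \ref{lem:heights} and Theorem \ref{thm:spec}.

Under \eqref{eq:param}, $c$ becomes a form of degree $8$ in $m,n$. Hence $\gg X^{1/4}$ coprime pairs $(m,n)$ give $c\le X$. Dividing a triple by its greatest common divisor does not change the isomorphism class of the curve. Each primitive triple arises from a bounded number of pairs, since $a/b$ is a nonconstant rational function of $m/n$. This proves the count.

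The set $C(\QQ)$ is dense in $C(\mathbb{R})$, and $p/q$ takes every real value on $C(\mathbb{R})$. So $t=Q/P$ takes every value in $[\sqrt5,\infty)$, and $a/b=(t^2-1)/(2t)$ takes every value in $[1,\infty)$. The density follows, since we may exchange $a$ and $b$ and change their signs.
\end{proof}

\begin{remark}
The point $(p:q:r)=(9:1:-13)$ gives the primitive triple $(884,387,965)$. After scaling, $Q_1,Q_2,Q_3$ have first coordinates $2\cdot153^2$, $442\cdot43^2$ and $442\cdot54^2$. The images of $Q_1,Q_2,Q_3,T_1,T_2$ under the $2$-descent map over $\QQ$ are
\[(2,-31\cdot41),\quad(442,1),\quad(442,7\cdot41),\quad(1,-1),\quad(1,7\cdot31\cdot41\cdot71).\]
They are independent, so this curve has rank at least three.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:variant}]
(1) The conic contains the point $(3:1:2)$, so it is rational. We work with $E$ over $K(\sqrt{-2})$, normalized by $p=1$. The point
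\[Q_0=(-b^2,\sqrt{-2}\,b^2c)\]
has infinite order by Lemma \ref{lem:order}, applied at a zero of $c$. It is negated by the nontrivial automorphism of $K(\sqrt{-2})$ over $K$. Hence $Q_0,Q_1,Q_2,Q_3$ are independent.

Let $\tau$ be the involution of $K(\sqrt{-2})$ that negates $\sqrt{-2}$ and $q$ and fixes $r$. It fixes $a$, $b^2$ and $c$, so it acts on the points of $E$, and it negates $b$ and $P$. The formulas give $\tau Q_0=-Q_0$, $\tau Q_2=-Q_2$ and $\tau Q_3=\sigma Q_3=T_2-Q_3$. The duplication formula gives $2Q_1=\pm(c^2,abc)$, which is also negated by $\tau$. So $2Q_0,\dots,2Q_3$ define four independent points on the quadratic twist
\[y^2=x(x+2a^2)(x+2b^2)\]
over the fixed field of $\tau$. Write $q=\sqrt{-2}\,q'$. The fixed field is the function field of $2p^2-14q'^2=r^2$. We have $a=A$, $2b^2=-B^2$ and $c=G$, where $A,B,G$ are the forms of the theorem evaluated at $(p,q')$. This proves (1).

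(2) The first assertion is Lemma \ref{lem:genusone}. Put $z=-2t^2$, so that $A^2=(z-1)^2$ and $B^2=-8z$. The right side of \eqref{eq:variant}, evaluated at $x=-2\xi$, equals $-8F(\xi)$. By Table \ref{tab:twists}, the classes of $-8F(\xi_j)$ modulo squares in $\QQ(t)$ are
\[1,\qquad 1,\qquad t^2+2,\qquad 8t^2+2,\qquad (t^2+2)(8t^2+2).\]
All of them are squares in $\QQ(Y)$. So the curve \eqref{eq:variant} has five points over $\QQ(Y)$ with first coordinates $-2\xi_j$. Over $\overline{\QQ}(Y)$ they correspond to the points $\pm S_j$, which are independent by Lemma \ref{lem:five}. The $j$-invariant is nonconstant, and Theorem \ref{thm:spec} completes the proof.
\end{proof}

\begin{remark}\label{rem:four}
It remains to decide whether infinitely many primitive Pythagorean triples give rank at least four over $\QQ$. Over $\QQ(\sqrt{-2})$ they do, as one sees by specializing $Q_0,\dots,Q_3$ at the points of $C(\QQ)$; Theorem \ref{thm:spec} holds over any number field.

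Over $\QQ$ our construction offers one more section. The substitution $(p,q)\mapsto(5q,p)$ multiplies the triple \eqref{eq:abc} by $25$. Applying it to $Q_3$ gives a point $Q_4$ of $E$ over the function field of the genus one curve
\[2p^2+7q^2=r^2,\qquad 7p^2+50q^2=r'^2.\]
The automorphism $r'\mapsto-r'$ negates $Q_4$ modulo torsion, so $Q_1,\dots,Q_4$ are independent. However, this base curve has no rational point. Indeed, take $p,q$ to be coprime integers. Then $r^2+r'^2\equiv0\pmod3$, so $3$ divides $r$ and $r'$. The identity $7r^2-2r'^2=-51q^2$ gives $3\mid q$, and then $3\mid p$, a contradiction.
\end{remark}

\end{document}
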